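\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mubb}{\mu^{\beta}}
\newcommand{\ho}{H_0^1}
\newcommand{\hno}{H_0^{-1}}
\newcommand{\domL}{H_0^1\cap H^2}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\title[A Short Proof of a Skorokhod Decomposition]{A Short Proof of the Skorokhod Decomposition for Reflected and Singular Stochastic Heat Equations}
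\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H17, 31C25, 60H07, 60H40, 46G10}
\keywords{Stochastic heat equation, reflection, integration by parts, Dirichlet forms, pinned Brownian bridge, vector measures}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Grothaus and Renner. It concerns the law of the Brownian bridge, weighted either by the indicator of being non-negative at one point or by the time spent above zero. The theorem represents the distributional term in the integration by parts formula by a vector measure of bounded variation, and deduces a Skorokhod decomposition of the associated diffusion. We write this vector measure down as a mixture of laws of pinned bridges and verify the formula by differentiating a single identity. No mollification or compactness argument is needed. The proof treats both weights at once. It also determines the support of the measure and shows that the second weight is not of bounded variation in the $L^2$-sense.
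\end{abstract}

\maketitle

\section{Introduction}
When a stochastic heat equation is subject to a constraint, the force which maintains the constraint is usually too singular to be a function of the solution. The classical example is the non-negative random string of \cite{NP92}. Dirichlet form theory \cite{MR92} identifies such a force from the boundary term in an integration by parts formula (IbPF) for the invariant measure. This was done for the non-negative string in \cite{Zam02}, and for a drift given by local times in \cite{BZ14}; see \cite{LLZ26} for a recent link between the two equations. The general passage from an IbPF to a Skorokhod decomposition is provided by \cite{RZZ12}. It requires the boundary term to be a vector measure of bounded variation.

For the modulus of the Brownian bridge, the boundary term was constructed in \cite{GV18} as a Hida distribution. As a step towards representing it by a vector measure, Grothaus and Renner \cite{GR26} solved the representation problem for two simpler terms built from Donsker's delta, and obtained the corresponding Skorokhod decompositions. They mollify the densities, derive smoothed IbPFs, and prove uniform tightness of the resulting vector measures on sets of H\"older continuous paths. A Prokhorov theorem for vector measures then yields limits along subsequences, whose variation is controlled by a semicontinuity lemma. The aim of this paper is to replace these steps by a direct computation.

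\medskip

Let $L\coloneqq L^2(0,1)$, let $C_0\subset L$ consist of the continuous functions on $[0,1]$ with zero boundary values, and let $\mubb$ be the law of the standard Brownian bridge $\beta$. Throughout, $m$ is a Borel probability measure on $(0,1)$, and
\begin{equation}\label{eq:rho}
\rho(z)\coloneqq\int\ind_{\{z_x\geq0\}}\,m(dx)\quad\text{for }z\in C_0,\qquad \rho\coloneqq0\quad\text{on }L\setminus C_0.
\end{equation}
The two densities of \cite{GR26} correspond to $m=\delta_a$ with $a\in(0,1)$, and to $m=dx$. We consider the form
\begin{equation}\label{eq:form}
\mathcal{E}(F,G)\coloneqq\frac12\int_L(DF,DG)_L\,\rho\,d\mubb,\qquad F,G\in C_b^1(L),
\end{equation}
and its diffusion $X$. Write $p_x\coloneqq(2\pi x(1-x))^{-1/2}$, and let $\pi_x\beta$ be the bridge pinned to zero at $x$, see \eqref{eq:pin}. The vector measure in question is
\begin{equation}\label{eq:nu}
\nu(B)\coloneqq\int\Prob(\pi_x\beta\in B)\,p_x\delta_x\,m(dx)\in\hno,\qquad B\in\mathcal{B}(L).
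\end{equation}
We show that its total variation is at most $(2\pi)^{-1/2}$, and that
\begin{equation*}
-\int_L\big(\partial_hF+F\,(h'',\cdot)_L\big)\rho\,d\mubb
=\Big\langle h,\int_LF\,d\nu\Big\rangle
=\Big\langle\!\!\Big\langle F(\beta),\int h_x\,\delta_0(\beta_x)\,m(dx)\Big\rangle\!\!\Big\rangle
\end{equation*}
for all $h\in\domL$ and $F\in C_b^1(L)$. With the polar decomposition $\nu=n\|\nu\|$ and the additive functional $\ell$ of $\|\nu\|$, this leads to
\begin{equation}\label{eq:skorokhod}
(h,X_t-X_0)_L=\int_0^t\langle h,dW_s\rangle+\frac12\int_0^t\langle h,n(X_s)\rangle\,d\ell_s+\frac12\int_0^t(h'',X_s)_L\,ds.
\end{equation}
The precise statements are Theorem \ref{thm:form}, Proposition \ref{prop:hida}, Theorem \ref{thm:rep} and Corollary \ref{cor:skorokhod}. They contain Theorems 3.1, 4.5, 5.20 and Corollary 5.22 of \cite{GR26}, respectively; see Remark \ref{rem:normalization} for the constants in \eqref{eq:skorokhod}.

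The idea is to translate the test function and leave the indicator alone. By the Cameron--Martin formula, a shift by $th$ only moves the threshold in $\{\beta_x\geq0\}$ to $th_x$. After conditioning on $\beta_x$, the derivative in $t$ is given by the fundamental theorem of calculus. Bounded variation holds because $p_x\delta_x$ is bounded in $\hno$.

The tools are not new. The decomposition of the path at one point is classical. It is used in \cite{Zam05}, and in \cite{GR26} it serves to prove tightness and to compute a support. Differentiating the Cameron--Martin formula for a non-smooth weight is the method of \cite{BZ14}, Section 3, where the boundary term is expressed through local times. Boundary terms which are mixtures of pinned laws appear in \cite{Zam02}, and for $m=\delta_a$ our IbPF is in substance the Gauss formula for a Gaussian half-space. Our contribution is to combine these tools so that the vector measure is obtained without approximation. We use no result of \cite{GR26}. As in that paper, the general theory of \cite{RZZ12} supplies the process and converts the IbPF into its decomposition.

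\medskip

The remaining sections are arranged as follows:
\begin{itemize}
\item Section 2 fixes the notation and states the results which we quote.
\item Section 3 establishes the Dirichlet form.
\item Section 4 proves the IbPF and identifies its boundary term with the Hida distribution.
\item Section 5 gives the representation by $\nu$ and the Skorokhod decomposition. It ends with some consequences which are not needed for the main proof, including answers to two questions from \cite{GR26}.
\end{itemize}

\section{Preliminaries}
\subsection{The Brownian Bridge}
We equip $C_0$ with the supremum norm. It is a Borel subset of $L$, and its Borel sets are those inherited from $L$. The measure $\mubb$ charges every non-empty open subset of $C_0$. We realize $\beta$ on the white noise space $(\mathcal{S}'(\R),\Prob)$ as the continuous version of
\begin{equation*}
\beta_x=\langle q_x,\cdot\rangle,\qquad q_x\coloneqq\ind_{[0,x)}-x\ind_{[0,1)},
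\end{equation*}
so that $\E[\beta_x\beta_y]=(q_x,q_y)_L=x\wedge y-xy$. Let $v_x\coloneqq x(1-x)$ and let $\gamma_v$ be the centered normal density with variance $v$. Then $p_x=\gamma_{v_x}(0)$. For $x\in(0,1)$ and $z\in C_0$, set
\begin{equation}\label{eq:pin}
l^x_y\coloneqq\frac{x\wedge y-xy}{v_x},\qquad\pi_xz\coloneqq z-z_x\,l^x.
\end{equation}
The map $(x,z)\mapsto\pi_xz$ is continuous, and $\pi_x$ projects $C_0$ onto $\{z\in C_0\mid z_x=0\}$.

\subsection{The Gelfand Triple and Bounded Variation}
We use the triple $\ho\subset L\subset\hno$, with $\|h\|_{\ho}^2=\|h\|_L^2+\|h'\|_L^2$ and dual pairing $\langle\cdot,\cdot\rangle$. For $h\in\ho$ we have $h_x=(h',q_x)_L$, and $\|q_x\|_L^2=v_x$. Hence $x\mapsto\delta_x$ is continuous with values in $\hno$, and
\begin{equation}\label{eq:bound}
\|p_x\delta_x\|_{\hno}\leq(2\pi)^{-1/2}\qquad\text{for all }x\in(0,1).
\end{equation}
Let $C_b^1(L)$ be the space of bounded functions with a bounded and continuous Fr\'echet derivative $DF$, and write $\partial_hF\coloneqq(DF,h)_L$. A \emph{test field} is a finite sum $G=\sum_jF_jh_j$ with $F_j\in C_b^1(L)$ and $h_j\in\domL$. On test fields, the adjoint of $D$ w.r.t.\ $\mubb$ is determined by
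\begin{equation}\label{eq:div}
D^*(Fh)=-\partial_hF-F\,(h'',\cdot)_L.
\end{equation}
A bounded Borel function $\varrho$ belongs to $\mathrm{BV}(L,\ho)$ if
\begin{equation*}
V(\varrho)\coloneqq\sup\Big\{\int_LD^*G\,\varrho\,d\mubb\;\Big|\;G\text{ a test field},\ \sup_z\|G(z)\|_{\ho}\leq1\Big\}<\infty.
\end{equation*}
The class $\mathrm{BV}(L,L)$ is defined in the same way, with the norm of $L$.

Let $e_j\coloneqq\sqrt2\sin(j\pi\,\cdot)$. A function $f\geq0$ on $\R$ has the \emph{Hamza property} if $1/f$ is integrable near almost every point of $\{f>0\}$. We say that $\varrho\geq0$ satisfies the \emph{ray Hamza condition} if, for each $j$, it has a non-negative $\mubb$-version with the Hamza property on every line $z+\R e_j$. The following is \cite{RZZ12}, Theorems 2.2, 3.1 and 3.2, together with the closability criterion recalled in Section 2 there, for $A=-\frac12\frac{d^2}{dx^2}$ on $\domL$.

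\begin{theorem}[R\"ockner--Zhu--Zhu]\label{thm:RZZ}
Let $\varrho\geq0$ be bounded and Borel. Assume that it satisfies the ray Hamza condition and that $\varrho\mubb$ has full support in $L$.
\begin{enumerate}
\item The form \eqref{eq:form} with density $\varrho$ is closable on $L^2(L,\varrho\mubb)$. Its closure is a quasi-regular local Dirichlet form, associated with a conservative diffusion $(\Omega,\mathcal{M},\{\mathcal{M}_t\},X_t,P_z)$ on $L$.
\item Suppose that a finite measure $\kappa$ and a Borel map $n:L\to\hno$ with $\|n\|_{\hno}=1$ $\kappa$-a.e.\ satisfy $\int D^*G\,\varrho\,d\mubb=\int\langle G,n\rangle\,d\kappa$ for all test fields $G$. Then $\varrho\in\mathrm{BV}(L,\ho)$, $V(\varrho)=\kappa(L)$, and $\kappa$ is the Revuz measure of a positive continuous additive functional (PCAF) $\ell$. For quasi-every $z$, there is an $\mathcal{M}_t$-cylindrical Wiener process $W$ under $P_z$ such that, for each $h\in\domL$, equation \eqref{eq:skorokhod} holds for all $t\geq0$, $P_z$-a.s.
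\end{enumerate}
\end{theorem}

\subsection{Donsker's Delta}\label{sect:donsker}
This subsection only explains the white noise formulation of the IbPF. The proof of the Skorokhod decomposition does not depend on it.

A Hida distribution $\Phi$ is determined by its transform $\mathrm{T}\Phi(\varphi)=\llangle e^{i\langle\varphi,\cdot\rangle},\Phi\rrangle$, $\varphi\in\mathcal{S}(\R)$. For Donsker's delta $\delta_0(\beta_x)=\frac1{2\pi}\int_\R e^{is\beta_x}ds$, completing the square gives
\begin{equation}\label{eq:T}
\mathrm{T}\delta_0(\beta_x)(\varphi)=\frac1{2\pi}\int_\R e^{-\frac12\|\varphi+sq_x\|^2}ds
=p_x\exp\Big(-\frac12\big\|\varphi-v_x^{-1}(\varphi,q_x)q_x\big\|^2\Big),
\end{equation}
with the norm and scalar product of $L^2(\R)$. A family $(\Psi_x)$ of Hida distributions is Bochner integrable w.r.t.\ $m$, and $\mathrm{T}$ commutes with the integral, if its transforms are measurable in $x$ and satisfy $|\mathrm{T}\Psi_x(\zeta\varphi)|\leq Ce^{|\zeta|^2\|\varphi\|^2/2}$ for all $\zeta\in\C$, with $C$ independent of $x$; see \cite{HKPS93}, Section 4.C. By \eqref{eq:bound} and \eqref{eq:T}, this applies to
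\begin{equation*}
\Phi_h\coloneqq\int h_x\,\delta_0(\beta_x)\,m(dx),\qquad h\in\ho.
\end{equation*}
By dominated convergence, $\mathrm{T}\Phi_h$ extends continuously to $L^2(\R)$.

Let $\exp(C^\infty)$ be the span of the real and imaginary parts of the functions $e^{i(\eta,\cdot)_L}$ with $\eta\in C^\infty[0,1]$. We have $(\eta,\beta)_L=\langle K\eta,\cdot\rangle$, where $K\eta\coloneqq\int_0^1\eta_yq_y\,dy\in L^2(\R)$. The pairing $\llangle F(\beta),\Phi_h\rrangle$ for $F\in\exp(C^\infty)$ is therefore given by linear extension of
\begin{equation}\label{eq:pairing}
\llangle e^{i(\eta,\beta)_L},\Phi_h\rrangle=\mathrm{T}\Phi_h(K\eta).
\end{equation}
Finally, $W^{1,2}(L,\mubb)$ denotes the domain of the closure of \eqref{eq:form} with density $1$. It contains $\exp(C^\infty)$ as a dense subspace, see \cite{GV18}, Theorem 1.1.

\section{The Dirichlet Form}

\begin{theorem}\label{thm:form}
The density \eqref{eq:rho} satisfies the assumptions of Theorem \ref{thm:RZZ}. In particular, $(\mathcal{E},C_b^1(L))$ is closable on $L^2(L,\rho\mubb)$, and its closure $(\mathcal{E},\mathcal{F})$ is a quasi-regular local Dirichlet form.
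\end{theorem}
\begin{proof}
By Fubini's theorem, $\rho$ is Borel, and $0\leq\rho\leq1$. Define $\tilde\rho$ as in \eqref{eq:rho}, but with $z_x>0$. Since $\Prob(\beta_x=0)=0$ for all $x\in(0,1)$, we have $\tilde\rho=\rho$ $\mubb$-a.e. A line $z+\R e_j$ either misses $C_0$ or lies in $C_0$. In the first case, $\tilde\rho$ vanishes on it. In the second case, $\tilde\rho$ is lower semicontinuous on it by Fatou's lemma, hence locally bounded away from zero wherever it is positive. This is the ray Hamza condition.

Let $U\subset L$ be open and non-empty. For each $x$, the set $\{z\in U\cap C_0\mid z_x>0\}$ is open in $C_0$. It is non-empty, since we may add a thin spike at $x$ to any element of $U\cap C_0$. Thus it has positive $\mubb$-measure, and integration in $x$ gives $\rho\mubb(U)>0$.
\end{proof}

From now on, $(\Omega,\mathcal{M},\{\mathcal{M}_t\},X_t,P_z)$ is the diffusion associated with $(\mathcal{E},\mathcal{F})$.

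\section{The Integration by Parts Formula}

\begin{lemma}[Conditioning on One Value]\label{lem:cond}
Let $x\in(0,1)$ and $F\in C_b(L)$. The function $g_x(y)\coloneqq\gamma_{v_x}(y)\,\E[F(\pi_x\beta+yl^x)]$ is continuous and bounded by $p_x\|F\|_\infty$. For every bounded Borel function $\psi$ on $\R$,
\begin{equation*}
\E[F(\beta)\psi(\beta_x)]=\int_\R\psi(y)\,g_x(y)\,dy.
\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{eq:pin}, $\pi_x\beta$ and $\beta_x$ are jointly Gaussian and uncorrelated, hence independent. The formula follows from $\beta=\pi_x\beta+\beta_xl^x$, and continuity from dominated convergence.
\end{proof}

For $h\in\ho$ and $F\in C_b(L)$ we put
\begin{equation}\label{eq:R}
R_h(F)\coloneqq\int h_x\,p_x\,\E[F(\pi_x\beta)]\,m(dx).
\end{equation}
The integrand equals $h_xg_x(0)$. It is bounded by \eqref{eq:bound}.

\begin{theorem}[IbPF]\label{thm:ibpf}
For all $h\in\domL$ and $F\in C_b^1(L)$,
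\begin{equation}\label{eq:ibpf}
-\int_L\big(\partial_hF+F\,(h'',\cdot)_L\big)\rho\,d\mubb=R_h(F).
\end{equation}
\end{theorem}
\begin{proof}
Let $\xi\coloneqq(h'',\beta)_L$. The covariance of $\beta$ is the Green function of $-d^2/dx^2$, so $\E[\xi\beta_y]=-h_y$ and $\E[\xi^2]=\|h'\|_L^2$. Weighting $\Prob$ by $e^{t\xi-t^2\|h'\|_L^2/2}$ therefore leaves $\beta$ Gaussian with the same covariance and moves its mean to $-th$. Under the weighted measure, $\beta+th$ is thus a standard Brownian bridge; this is the Cameron--Martin formula. Together with Lemma \ref{lem:cond}, it gives
\begin{equation}\label{eq:key}
\E\Big[F(\beta+th)\,\ind_{\{\beta_x\geq0\}}\,e^{t\xi-t^2\|h'\|_L^2/2}\Big]
=\E\big[F(\beta)\,\ind_{\{\beta_x\geq th_x\}}\big]
=\int_{th_x}^\infty g_x(y)\,dy
\end{equation}
for all $x\in(0,1)$ and $t\in\R$. We differentiate at $t=0$. On the left, the $t$-derivative of the integrand is bounded for $|t|\leq1$ by a constant times the integrable variable $(1+|\xi|)e^{|\xi|}$. On the right, $g_x$ is continuous. Hence
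\begin{equation*}
\E\big[\big(\partial_hF(\beta)+F(\beta)\,\xi\big)\ind_{\{\beta_x\geq0\}}\big]=-h_x\,g_x(0).
\end{equation*}
Integrating w.r.t.\ $m(dx)$ and applying Fubini's theorem proves \eqref{eq:ibpf}.
\end{proof}

\begin{proposition}[White Noise Form of the IbPF]\label{prop:hida}
Let $h\in\domL$. The functional $F\mapsto\llangle F(\beta),\Phi_h\rrangle$ on $\exp(C^\infty)$ has a unique continuous extension to $W^{1,2}(L,\mubb)$. For every $F\in C_b^1(L)$, the extension equals both sides of \eqref{eq:ibpf}.
\end{proposition}
\begin{proof}
Since $(K\eta,q_x)=v_x(\eta,l^x)_L$, we have $\langle K\eta-v_x^{-1}(K\eta,q_x)q_x,\cdot\rangle=(\eta,\pi_x\beta)_L$. So \eqref{eq:T} reads
\begin{equation*}
\mathrm{T}\delta_0(\beta_x)(K\eta)=p_x\,\E\big[e^{i(\eta,\pi_x\beta)_L}\big].
\end{equation*}
By \eqref{eq:pairing}, the pairing equals $R_h(F)$ on $\exp(C^\infty)$, and hence equals the left hand side of \eqref{eq:ibpf} there. By the Cauchy--Schwarz inequality, that left hand side is continuous on $W^{1,2}(L,\mubb)$. It is thus a continuous extension, and it is the only one by density.
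\end{proof}

\section{Representation by a Vector Measure}
\subsection{The Representation and the Skorokhod Decomposition}

\begin{theorem}[Representation of the Boundary Term]\label{thm:rep}
Formula \eqref{eq:nu} defines a countably additive $\hno$-valued measure whose variation satisfies $\|\nu\|(L)\leq(2\pi)^{-1/2}$. It has a polar decomposition $\nu=n\|\nu\|$ with $n$ Borel and $\|n\|_{\hno}=1$ $\|\nu\|$-a.e. For all $h\in\domL$, $F\in C_b^1(L)$ and all test fields $G$,
\begin{align}
\llangle F(\beta),\Phi_h\rrangle&=\int_LF\,\langle h,n\rangle\,d\|\nu\|,\label{eq:rep}\\
\int_LD^*G\,\rho\,d\mubb&=\int_L\langle G,n\rangle\,d\|\nu\|.\label{eq:gauss}
\end{align}
Moreover, $\rho\in\mathrm{BV}(L,\ho)$ and $V(\rho)=\|\nu\|(L)$.
\end{theorem}
\begin{proof}
On the probability space with measure $m\otimes\Prob$ and expectation $\widehat\E$, consider the random variables
\begin{equation*}
Z(x,\omega)\coloneqq\pi_x\beta(\omega)\in L,\qquad N(x,\omega)\coloneqq p_x\delta_x\in\hno.
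\end{equation*}
Let $\lambda$ be the law of $Z$, and choose a Borel map $w:L\to\hno$ with $w(Z)=\widehat\E[N\mid Z]$. By \eqref{eq:bound}, $\|w\|_{\hno}\leq(2\pi)^{-1/2}$ $\lambda$-a.e. Now \eqref{eq:nu} says that
\begin{equation*}
\nu(B)=\widehat\E[\ind_B(Z)N]=\int_Bw\,d\lambda.
\end{equation*}
As an indefinite Bochner integral, $\nu$ is countably additive with variation $\|\nu\|=\|w\|_{\hno}\lambda$, see \cite{DU77}, Theorem II.2.4. We take $n\coloneqq w/\|w\|_{\hno}$, with $n\coloneqq0$ on $\{w=0\}$. Then
\begin{equation}\label{eq:Rnu}
\int_LF\,\langle h,n\rangle\,d\|\nu\|=\widehat\E[F(Z)\langle h,N\rangle]=R_h(F)\qquad\text{for }h\in\ho,\ F\in C_b(L).
\end{equation}
Thus \eqref{eq:rep} is Proposition \ref{prop:hida}, and \eqref{eq:gauss} follows from Theorem \ref{thm:ibpf} and \eqref{eq:div} by linearity. The last assertion follows from \eqref{eq:gauss} and Theorem \ref{thm:RZZ}(2).
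\end{proof}

\begin{corollary}[Skorokhod Decomposition]\label{cor:skorokhod}
The measure $\|\nu\|$ is the Revuz measure of a PCAF $\ell$ of $X$. There is an $\mathcal{E}$-exceptional set $S$ such that, for every $z\in L\setminus S$, there is an $\mathcal{M}_t$-cylindrical Wiener process $W$ under $P_z$ with the following property: for each $h\in\domL$, equation \eqref{eq:skorokhod} holds for all $t\geq0$, $P_z$-a.s.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:form} and \eqref{eq:gauss}, Theorem \ref{thm:RZZ}(2) applies with $\kappa=\|\nu\|$.
\end{proof}

This completes the proof of the main result.

\begin{remark}[Normalization]\label{rem:normalization}
In \cite{GR26}, the form is printed without the factor $\frac12$, and the last term of \eqref{eq:skorokhod} is printed as $-\int_0^t(h'',X_s)_L\,ds$. The result is derived there from \cite{RZZ12}, Theorem 3.2, which uses the factor $\frac12$ and gives $-\int_0^t(Ah,X_s)_L\,ds$ with $Ah=-\frac12h''$. We have stated this corrected version, which also matches the drift $\frac12\Delta$ of the heuristic equations in \cite{GR26}. The form without the factor $\frac12$ belongs to the process $(X_{2t})_{t\geq0}$.
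\end{remark}

\begin{remark}[Agreement with the Mollified Construction]
The measures in \cite{GR26} are weak limits, along subsequences, of
\begin{equation*}
\nu^\varepsilon(B)\coloneqq\int\E[\ind_B(\beta)\gamma_\varepsilon(\beta_x)]\,\delta_x\,m(dx).
\end{equation*}
For $F\in C_b(L)$ and $h\in\ho$, Lemma \ref{lem:cond}, \eqref{eq:bound} and dominated convergence give
\begin{equation*}
\Big\langle h,\int_LF\,d\nu^\varepsilon\Big\rangle=\int h_x\int_\R\gamma_\varepsilon(y)g_x(y)\,dy\,m(dx)\xrightarrow{\ \varepsilon\downarrow0\ }R_h(F).
\end{equation*}
By \eqref{eq:Rnu}, the whole family converges weakly to $\nu$. So our measures are the ones of \cite{GR26}, and they do not depend on a subsequence. Likewise, our pairing is the limit of the mollified pairings, as it is there.
\end{remark}

\subsection{Further Consequences}
Remark 5.28 of \cite{GR26} asks, for $m=dx$, for the support of $\|\nu\|$ and whether $\rho\in\mathrm{BV}(L,L)$. Both questions can be answered from \eqref{eq:nu}.

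\begin{corollary}[Support and Regularity]
The support of $\|\nu\|$ in $C_0$ is $\{z\in C_0\mid z_a=0\}$ for $m=\delta_a$, and all of $C_0$ for $m=dx$. For $m=dx$, we have $\rho\notin\mathrm{BV}(L,L)$.
\end{corollary}
\begin{proof}
Since $\langle e_1,N\rangle>0$, we have $\langle e_1,w\rangle>0$ $\lambda$-a.e. Hence $\|\nu\|$ is equivalent to $\lambda=\int\Prob(\pi_x\beta\in\cdot)\,m(dx)$. For an open set $U\subset C_0$, the probability $\Prob(\beta\in\pi_x^{-1}U)$ is positive if and only if $U$ meets $\{z_x=0\}$. This settles $m=\delta_a$. It also settles $m=dx$, because every non-empty open set contains a function which vanishes on an interval $(0,\varepsilon)$.

For $m=dx$ and the constant field $G=h$, Theorem \ref{thm:ibpf} gives $\int D^*G\,\rho\,d\mubb=\int_0^1h_xp_x\,dx$. This is unbounded on $\{h\in\domL\mid\|h\|_L\leq1\}$, since $\int_0^1p_x^2\,dx=\infty$.
\end{proof}

We next recover the path regularity of \cite{GR26}, Lemma 5.24, with all times in place of almost all times. Recall that increasing closed sets $K_k$ form a \emph{nest} if the elements of the form domain which vanish a.e.\ outside some $K_k$ are dense in that domain. For a conservative diffusion, this holds if and only if the exit times from $K_k$ tend to infinity a.s.\ for almost every starting point, and they then do so for quasi-every starting point; see \cite{MR92}, Section IV.5.

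\begin{proposition}[Continuity of Paths]
For $\mathcal{E}$-quasi-every $z$, the path of $X$ belongs to $C([0,\infty);C_0)$, $P_z$-a.s.
\end{proposition}
\begin{proof}
The form with density $1$ is associated with the linear stochastic heat equation. Its stationary solution has paths in $C([0,\infty);C_0)$, see \cite{Wal86}, Chapter 3. Since probability measures on Polish spaces are tight, there are increasing compact sets $K_k\subset C_0$ such that this solution stays in $K_k$ up to time $k$ with probability at least $1-2^{-k}$. These sets are closed in $L$ and form a nest for density $1$.

As $\rho\leq1$, the natural map $W^{1,2}(L,\mubb)\to\mathcal{F}$ is continuous, and its range is dense because it contains $C_b^1(L)$. Hence $(K_k)$ is also a nest for $\mathcal{E}$. For quasi-every $z$, the path of $X$ therefore a.s.\ stays in some $K_k$ on each bounded time interval. On $K_k$, the topologies of $L$ and $C_0$ coincide.
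\end{proof}

\begin{remark}[Other Starting Points and an Open Problem]
For $m=\delta_a$, the statement of \cite{GR26} about every starting point refers to a strong Feller version of $X$. As $\rho\mubb$ has full support, the transition probabilities of such a version are absolutely continuous w.r.t.\ $\rho\mubb$. The Markov property at the times $1/k$ and the previous proposition then give paths in $C((0,\infty);C_0)$ from every starting point.

We make no claim about the representation problem for the modulus of the Brownian bridge. Its boundary term contains a renormalized square of the derivative of the path, which the argument above does not cover.
\end{remark}

\end{document}
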